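\documentclass[fp,twocolumn]{jpsj3}

\usepackage{bm}
\usepackage{amsmath,amssymb}
\usepackage{braket}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\tO}{\tilde{O}}
\newtheorem{result}{Result}

\title{Polynomial Energy Gap of Quantum Annealing on the Lechner-Hauke-Zoller Lattice by Plaquette-dependent Driving of the Constraint Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
We prove bounds on the energy gap of quantum annealing in the Lechner-Hauke-Zoller (LHZ) scheme without a mean-field approximation. The transverse field stays uniform, and only the constraints are driven in a plaquette-dependent way. When they are switched on column by column, the gap of the $\pm J$ model is polynomial, with high probability, for every fraction $\epsilon>1/2$ of ferromagnetic bonds. On an explicit family of instances the same protocol has a polynomial gap, while every uniform schedule, linear or non-linear, meets an exponentially small one. For an arbitrary Ising problem, a lattice with about four times as many qubits can be driven so that its gap is polynomially related to that of direct all-to-all annealing.
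}

\begin{document}
\maketitle

\section{Introduction}

Quantum annealing (QA) searches for the ground state of an Ising model by slowly removing a transverse field~\cite{kadowaki,farhi,albash}. Many problems need all-to-all interactions, whereas devices offer only local ones, so an encoding such as minor embedding~\cite{choi} is required.

In the encoding of Lechner, Hauke, and Zoller (LHZ)~\cite{lhz}, each pair of logical spins becomes one qubit, the interactions become local fields, and plaquette constraints enforce consistency. Reversing one of $n$ logical spins then takes $n-1$ physical flips. This can be exponentially slow, and the encoding may create a bottleneck of its own~\cite{konz}.

Several remedies have been examined. Hartmann and Lechner~\cite{hartmann} drove the transverse field inhomogeneously. Susa and Nishimori~\cite{susa} gave the constraint term a separate coefficient $\tau$, replaced the plaquettes by an infinite-range four-body interaction, and found that a non-linear schedule avoids the first-order transition of that mean-field model. For $\pm J$ interactions this needs a strong ferromagnetic bias: in their phase diagram the transition line already blocks all paths when the fraction of positive bonds is $\epsilon=0.8$. They later optimized the schedule numerically~\cite{susa2}. Individually tuned constraints have been used to prepare superpositions~\cite{sieberer}, the constraint strength needed for a faithful encoding has been estimated~\cite{lanthaler}, and gaps of parity-encoded rings have been computed for small sizes~\cite{wang}. To our knowledge, no polynomial lower bound on the gap has been proved for frustrated all-to-all problems on the LHZ lattice itself.

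We obtain such bounds by letting $\tau$ depend on the plaquette. For the $\pm J$ model we remove the mean-field approximation of Ref.~\citen{susa} and extend the range to all $\epsilon>1/2$. We show that the dependence on the plaquette cannot be dropped in general. We then treat arbitrary instances, for which the encoding is shown to cost only a polynomial overhead. The mechanism is to let the lattice order through the continuous transitions of one-dimensional chains. The use of a nearly critical Ising chain as a logical qubit is due to Bravyi and Hastings~\cite{bravyi}, who worked with two-body models on graphs of their own design; see also Ref.~\citen{knysh}. Here the chains have to be produced inside a prescribed four-body lattice with a uniform transverse field.

Section~\ref{sec:model} defines the model and collects two tools. The bounds are derived in Sec.~\ref{sec:analysis} and discussed in Sec.~\ref{sec:conclusion}.

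\section{The LHZ Model and the Ising Chain}
\label{sec:model}

\subsection{Hamiltonian}

We write $X,Y,Z$ for Pauli operators and $[m]=\{1,\dots,m\}$. The problem is to minimize $-\sum_{i<j}J_{ij}x_ix_j$ over $x\in\{\pm1\}^n$, with $|J_{ij}|\le1$ unless stated otherwise. The LHZ lattice has $N=n(n-1)/2$ qubits, labeled by unordered pairs $(i,j)$, and plaquette operators
\begin{align}
W_{ij}=Z_{ij}Z_{i+1,j}Z_{i,j+1}Z_{i+1,j+1}\quad(1\le i<j<n),
\end{align}
where $Z_{ii}=1$. Their products telescope:
\begin{align}
Z_{ab}Z_{bc}Z_{ac}=\prod_{a\le i<b\le j<c}W_{ij}\qquad(a<b<c).
\label{eq:triangle}
\end{align}
Hence all plaquettes equal $+1$ exactly on the \emph{codewords} $Z_{ij}=x_ix_j$. Reversing $d$ logical spins flips $d(n-d)$ qubits.

With $l$ running over the plaquettes, the annealing Hamiltonian is
\begin{align}
\hat H&=s\hat H_J+C\sum_l\tau_l(1-W_l)+(1-s)\hat V,\label{eq:H}\\
\hat H_J&=-\sum_{i<j}J_{ij}Z_{ij},\qquad \hat V=-\sum_{i<j}X_{ij}.
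\end{align}
Here $C$ is the constraint strength, and $s,\tau_l\in[0,1]$ all start at 0 and end at 1. We call the driving \emph{uniform} if $\tau_l=\tau$ for all $l$, as in Ref.~\citen{susa}. For $s<1$ we also use
\begin{align}
\hat G=\frac{\hat H}{1-s}=\hat V+\lambda\hat H_J+\sum_lK_l(1-W_l),
\label{eq:G}
\end{align}
with $\lambda=s/(1-s)$ and $K_l=C\tau_l/(1-s)$.

The line operators $L_i=\prod_{j\ne i}X_{ij}$ commute with $\hat V$ and all $W_l$. The spectrum is therefore invariant under the gauge transformation $J_{ij}\to J_{ij}x_ix_j$. We may thus take the solution to be all-up without giving the schedule any knowledge of it. The mean-field constraint of Ref.~\citen{susa} lacks this invariance.

We write $\gap=E_1-E_0$, counting levels with multiplicity. Suppose that a straight segment of length $D$ in operator norm, with gap at least $g$, is traversed in time $T$. The adiabatic error is then $O((D/g^2+D^2/g^3)/T)$~\cite{jansen}. A path of polynomial length with an inverse-polynomial gap $g$ can be approximated within $g/4$ by polynomially many segments, so it gives a polynomial annealing time. This remains true if $\hat H$ is divided by a polynomial to make all its coefficients at most 1.

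\subsection{A projection inequality}

We need a variant of the projection lemma of Ref.~\citen{kempe}. Let $P$ be a projector, let $Q=1-P$, and let $\mu_0\le\mu_1\le\cdots$ be the eigenvalues of $PHP$ on the range of $P$. If $QHQ\ge(\mu_0+2g)Q$ with $g>0$, and $\|QHP\|\le b$, then
\begin{align}
\gap(H)\ge\min\{\gap(PHP)-b^2/g,\ g\}.
\label{eq:proj}
\end{align}
Indeed, $PHQ+QHP\ge-(b^2/g)P-gQ$ gives $E_1\ge\min\{\mu_1-b^2/g,\mu_0+g\}$, while $E_0\le\mu_0$.

Often $H=H_0+H'$, where $P$ is a spectral projector of $H_0$ and the levels outside $P$ lie at least $\Omega$ above the ground energy of $H_0$. If $\|H'\|\le\Omega/4$, eq.~(\ref{eq:proj}) applies with $g=\Omega/4$ and $b=\|QH'P\|$.

\subsection{The open chain}

For $m\ge2$ and $K>0$ let
\begin{align}
\hat h_m(K)=-\sum_{j=1}^mX_j-K\sum_{j=1}^{m-1}Z_jZ_{j+1}.
\end{align}
Let $\ket{\pm}$ be its lowest states with $\prod_jX_j=\pm1$. Denote their splitting by $2e_1$ and put $\xi_j=\braket{+|Z_j|-}$. With a suitable choice of phases, the following statements hold.
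\begin{itemize}
\item[(a)] For $K\le1$, $\gap(\hat h_m)\ge2/m$. This includes $K=0$.
\item[(b)] For $K\ge1$, all states other than $\ket{\pm}$ lie at least $2(K+1)/m$ above the ground state, and $e_1\le2/(m+1)$.
\item[(c)] For $K\ge1$, $\xi_j=\xi_{m+1-j}$ and
\begin{align}
m^{-1/2}\le\xi_1\le\xi_2\le\dots\le\xi_{\lceil m/2\rceil}\le1.
\end{align}
Moreover, $\xi_j=1-O(m/K)$.
\end{itemize}

To derive them, introduce the Majorana operators $a_j=Z_j\prod_{k<j}X_k$ and $b_j=Y_j\prod_{k<j}X_k$~\cite{pfeuty}. Then $\hat h_m=\mathrm{i}\sum_{jk}b_jM_{jk}a_k$, where the only non-zero elements of $M$ are $M_{jj}=1$ and $M_{j,j+1}=-K$. The fermion energies are $2e_k$, with $e_1\le e_2\le\cdots$ the singular values of $M$.

We have $(M^{-1})_{jk}=K^{k-j}$ for $k\ge j$. Thus $1/e_1=\|M^{-1}\|$ is at most $m$ for $K\le1$, which gives (a). For $K\ge1$ it is at least $(m+1)/2$, as a constant test vector shows. Let $M'$ be $M$ without its last row. Then $M^TM\ge M'^TM'$, and the tridiagonal matrix $M'M'^T$ has eigenvalues $1+K^2-2K\cos(\pi k/m)$, $1\le k<m$. Therefore
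\begin{align}
e_2^2\ge(K-1)^2+4K\sin^2\frac{\pi}{2m}\ge\frac{(K+1)^2}{m^2},
\end{align}
which completes (b).

All elements of $(M^TM)^{-1}$ are positive, so $e_1$ is simple and its normalized mode $\phi$ is positive. From $M\phi=e_1^2(M^T)^{-1}\phi>0$ we get $\phi_j>K\phi_{j+1}$. Since $Z_1=a_1$, it follows that $|\xi_1|=\phi_1\ge m^{-1/2}$ for $K\ge1$.

For monotonicity we use an operator version of the reflection argument of Messager and Miracle-Sol\'e~\cite{mms}. Fix $j\le m/2$, and pair site $j+r$ (unprimed) with site $j+1-r$ (primed) for $1\le r\le j$. On each pair use the basis
\begin{align}
\frac{\ket{\uparrow\uparrow}\pm\ket{\downarrow\downarrow}}{\sqrt2},\qquad
\frac{\ket{\uparrow\downarrow}\pm\ket{\downarrow\uparrow}}{\sqrt2},
\end{align}
with the unprimed spin first. On the remaining sites use the $X$ basis. Then $Z\pm Z'$, $X+X'$, and each unpaired $Z$ have non-negative elements, while $ZZ'$ and the parity are diagonal. Two mirror-image bonds sum to
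\begin{align}
\tfrac12(Z_r+Z_r')(Z_{r+1}+Z_{r+1}')+\tfrac12(Z_r-Z_r')(Z_{r+1}-Z_{r+1}'),
\end{align}
where $r$ labels pairs. In the bond leading to the unpaired sites we write $2Z=(Z+Z')+(Z-Z')$. Thus $-\hat h_m$ has non-negative off-diagonal elements, and both $\ket{\pm}$ can be chosen non-negative. This gives $\braket{+|Z_{j+1}\pm Z_j|-}\ge0$, that is, $|\xi_{j+1}|\ge|\xi_j|$.

The same argument with no pairs shows that all $\xi_j$ have one sign, and reflection symmetry gives $\xi_j=\xi_{m+1-j}$. Finally, in each parity sector the transverse field is a perturbation of norm $m$ to a ground state with gap $2K$. Hence $\ket{\pm}$ are within $O(m/K)$ of $(\ket{\uparrow\cdots\uparrow}\pm\ket{\downarrow\cdots\downarrow})/\sqrt2$, which completes (c).

\section{Analysis of the Energy Gap}
\label{sec:analysis}

\subsection{Column-by-column driving}

We call the plaquettes $W_{im}$ with $i<m$ \emph{layer} $m$. The layers below $m$ are the constraints of the LHZ lattice of the first $m$ logical spins. Layer $m$ attaches to that lattice the column of qubits $(i,m+1)$, $i\in[m]$. Given an integer $m_0\ge4$ and a small $\lambda_*$, the protocol has four steps.
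\begin{enumerate}
\item With all $\tau_l=0$, raise $s$ until $\lambda=\lambda_*$.
\item Raise $\tau_l$ to 1 on all layers below $m_0$ together.
\item For $m=m_0,\dots,n-1$ in turn, raise $\tau_l$ to 1 on layer $m$.
\item Raise $s$ to 1.
\end{enumerate}
Every control is monotonic.

For a non-empty proper subset $S$ of $[m]$ define
\begin{align}
\cut_m(S)&=\sum_{i\in S,\ j\in[m]\setminus S}J_{ij},\\
w_m(S)&=\min\Bigl\{\sum_{i\in S}|J_{i,m+1}|,\sum_{i\in[m]\setminus S}|J_{i,m+1}|\Bigr\},
\end{align}
with $w_n=0$. We assume, for some $0<\delta\le1$, all such $S$, and all $K\ge1$, that
\begin{subequations}
\label{eq:A}
\begin{align}
\cut_{m_0}(S)&\ge1,\label{eq:A0}\\
\cut_m(S)-w_m(S)&\ge\delta\quad(m_0\le m\le n),\label{eq:A1}\\
\sum_{i=1}^mJ_{i,m+1}\xi_i&\ge\delta\quad(m_0\le m<n),\label{eq:A2}
\end{align}
\end{subequations}
where $\xi_i$ refers to $\hat h_m(K)$.

\begin{result}
\label{res:column}
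Assume eqs.~(\ref{eq:A}), and take $\lambda_*=\delta/n^3$ and $C\ge2n^5/\delta^2$. The protocol ends in the codeword of the optimal solution. Throughout it, $\gap(\hat H)\ge c\,\delta^2/n^3$, where $c>0$ depends only on $m_0$.
\end{result}

In steps 1--3 we have $1-s\ge1/2$ and may work with $\hat G$. A qubit that touches no active plaquette is independent of the rest and has gap at least 2. This settles step 1, and such qubits are omitted below. In steps 2 and 3, $\lambda=\lambda_*$.

\emph{Step 2.} The Hamiltonian is $\hat V+\lambda\hat H_J+K\hat D$ on the lattice of $m_0$ logical spins, with $\hat D=\sum_l(1-W_l)$. We show that its gap is at least a constant times $\lambda$ for all $K\ge0$. Constants in this step depend on $m_0$. For $K$ in any bounded interval, the claim follows from the Perron-Frobenius theorem and compactness in $(K,\lambda,J)$.

For large $K$, let $P$ project on the codewords and form the Schur complement
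\begin{align}
F(E)=\lambda P\hat H_JP-P\hat VQ\,[Q(\hat G-E)Q]^{-1}Q\hat VP.
\end{align}
The energies $E_0,E_1$ are bounded, so the inverted operator is positive and of order $K$. Hence $\hat G-E$ and $F(E)-E$ have equally many negative and zero eigenvalues, and $E_j$ is the $j$th eigenvalue of $F(E_j)$. As $\|dF/dE\|=O(K^{-2})$, we obtain $E_1-E_0\ge\frac12\gap F(E_0)$.

Removing $\lambda\hat H_J$ from the inverse changes $F$ by $O(\lambda K^{-2})$. The second term of $F$ then commutes with all $L_i$, so its diagonal is constant. Expand it in $\hat V$. One logical flip first appears with $m_0-1$ factors of $\hat V$, and all contributions at that order are negative. Any other change of codeword needs at least $2(m_0-2)\ge m_0$ factors. With $y=K^{-(m_0-2)}$ we thus have, up to a multiple of the identity,
\begin{align}
F(E_0)=P\Bigl(\lambda\hat H_J-y\sum_i\alpha_iL_i\Bigr)P+O\Bigl(\frac{\lambda+y}{K}\Bigr),
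\end{align}
with constants $\alpha_i>0$. The leading operator has a unique ground state, by Perron-Frobenius if $y>0$ and by eq.~(\ref{eq:A0}) if $y=0$. Compactness in $y/(\lambda+y)$ and $J$ bounds its gap below by a constant times $\lambda+y$. For large $K$ this dominates the remainder.

\emph{Step 3.} While layer $m$ has coefficient $K$, let $P$ project on the states satisfying all lower layers. The codewords of $m$ spins are at distance at least $m-1\ge3$ from each other. Flips of different qubits of that lattice therefore map the range of $P$ to mutually orthogonal subspaces of the range of $Q$, so $b^2\le N$. Also $Q\hat GQ\ge(2C-2N)Q$ and $\mu_0\le N$. We may take $g=C/2$ in eq.~(\ref{eq:proj}), and
\begin{align}
b^2/g\le n^2/C\le\lambda_*\delta/2.
\label{eq:err}
\end{align}

The operator $P\hat GP$ has one block for each codeword $\pm x$ of the first $m$ spins. In that block, $W_{im}=x_ix_{i+1}Z_{i,m+1}Z_{i+1,m+1}$. Put $Z_i=x_iZ_{i,m+1}$. Up to a common constant, the block is
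\begin{align}
-\lambda\sum_{i<j\le m}J_{ij}x_ix_j+\hat h_m(K)-\lambda\sum_{i=1}^mJ_{i,m+1}x_iZ_i.
\end{align}
Compare the block in which $x_i=-1$ on $S$ with the all-up block. The first term rises by $2\lambda\cut_m(S)$. The lowest eigenvalue of the rest changes by at most $2\lambda w_m(S)$, because $x$ and $-x$ give unitarily equivalent operators. By eq.~(\ref{eq:A1}), every other block starts at least $2\lambda\delta$ above the all-up block.

For $K\le1$, property (a) gives the all-up block a gap of at least $2/m-2\lambda m\ge\lambda\delta$. For $K\ge1$ we project it on $\ket{\pm}$. The field term has no diagonal elements there, by parity. Its off-diagonal element has modulus at least $\lambda\delta$ by eq.~(\ref{eq:A2}). Property (b) and eq.~(\ref{eq:proj}), with $g=1/m$ and $b=\lambda m$, bound the gap of the block below by
\begin{align}
\min\{2\lambda\delta-\lambda^2m^3,\ 1/m\}\ge\lambda\delta.
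\end{align}
Together with eq.~(\ref{eq:err}), this yields $\gap(\hat G)\ge\lambda_*\delta/2$.

\emph{Step 4.} Project $\hat H$ on the codewords of all $n$ spins. The projection is classical, has the all-up ground state, and has gap at least $2s\delta\ge\lambda_*\delta$. Equation~(\ref{eq:err}) holds again. At $s=1$ every non-codeword lies higher, since $C>N$. This proves Result~\ref{res:column}.

\subsection{Random interactions}

Let the $J_{ij}$ be independent, equal to $+1$ with probability $\epsilon$ and to $-1$ otherwise. This is the distribution studied in Ref.~\citen{susa}, with $J=1$. Another fixed value of $J$ changes only constants.

\begin{result}
\label{res:random}
For every $\epsilon>1/2$ and $p>0$ there are $m_0$ and $c>0$ with the following property. For all $n\ge m_0$, with probability at least $1-p$, the protocol with $\lambda_*=n^{-3}$ and $C=2n^5$ ends in the optimal codeword and has $\gap(\hat H)\ge c/n^3$ throughout.
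\end{result}

We verify eqs.~(\ref{eq:A}) with $\delta=1$, in which case eq.~(\ref{eq:A0}) follows from eq.~(\ref{eq:A1}). Put $\mu=2\epsilon-1$ and take $m\ge16/\mu^2$. By Hoeffding's inequality, a sum of $k$ couplings falls below $\mu k-z$ with probability at most $e^{-z^2/2k}$.

It suffices to consider $|S|=d\le m/2$. The cut contains at least $dm/2$ couplings, so $\cut_m(S)\ge\mu dm/4\ge2d$ except with probability $e^{-\mu^2dm/16}$. Since $w_m(S)\le d$, eq.~(\ref{eq:A1}) follows. There are at most $m^d$ such sets.

Condition~(\ref{eq:A2}) must hold for all $K\ge1$ at once. By property (c),
\begin{align}
\sum_{i=1}^mJ_{i,m+1}\xi_i=\sum_{r=1}^{\lceil m/2\rceil}(\xi_r-\xi_{r-1})T_r,
\label{eq:layercake}
\end{align}
where $\xi_0=0$ and $T_r=\sum_{i=r}^{m+1-r}J_{i,m+1}$. The weights are non-negative, their sum is at most 1, and the first is at least $m^{-1/2}$. The $T_r$ do not depend on $K$. We have $T_1\ge\mu m/2$ except with probability $e^{-\mu^2m/8}$. Using $(\mu k+z)^2\ge4\mu kz$, we also have $T_r\ge-\mu\sqrt m/4$ except with probability $e^{-\mu^2\sqrt m/2}$. Outside these events, eq.~(\ref{eq:layercake}) is at least $\mu\sqrt m/4\ge1$.

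The total probability of failure is at most
\begin{align}
\sum_{m\ge m_0}\Bigl[\sum_{d\ge1}\bigl(me^{-\mu^2m/16}\bigr)^d+e^{-\mu^2m/8}+me^{-\mu^2\sqrt m/2}\Bigr],
\end{align}
which tends to zero as $m_0\to\infty$. This proves Result~\ref{res:random}. The exponent does not depend on $\epsilon$. If $m_0$ grows slowly enough with $n$, the gap is at least $n^{-3-o(1)}$ with probability tending to 1.

\subsection{Comparison with uniform driving}

We next show that uniform driving can be exponentially worse, however the path is chosen. Let $\delta=n^{-11}$ and $k=\lfloor n/2\rfloor+1$, and take as the only non-zero couplings
\begin{align}
&J_{12}=J_{13}=1,\qquad J_{3j}=1\quad(4\le j\le n),\notag\\
&J_{2k}=J_{2,k+1}=-(1-\delta)/2.
\label{eq:instance}
\end{align}

\begin{result}
\label{res:separation}
For the instance~(\ref{eq:instance}) and all large $n$, the column protocol with $m_0=4$ and $C=2n^{27}$ has gap at least a constant times $n^{-25}$. For any $C\ge1$, every continuous uniform path from $(s,\tau)=(0,0)$ to $(1,1)$ has a point where the gap is at most $n^{-n}$.
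\end{result}

The positive couplings form a spanning tree of each $[m]$ with $m\ge4$, and the negative ones have total weight $1-\delta$. Evaluating $w_m$ on the side not containing spin 3 bounds it by the negative weight in column $m+1$. This gives eqs.~(\ref{eq:A0}) and (\ref{eq:A1}). The sum in eq.~(\ref{eq:A2}) is at least $\xi_3-\xi_2/2\ge1/(2\sqrt n)$. The first claim thus follows from Result~\ref{res:column}.

For the second claim, we show that a crossing of classical levels and a crossing induced by quantum corrections, of the kind found in Refs.~\citen{amin} and \citen{altshuler}, together enclose the end point. In this subsection put $\Gamma=1-s$, $K=C\tau$, and $\eta=n^{-5}$, and define
\begin{align}
R=\{(s,\tau):\ s\le5K/4,\ \Gamma\le\eta K\}.
\end{align}
The path starts outside $R$ and ends with both inequalities strict. Its last portion therefore lies in $R$ and begins at a point where one of them is an equality. We may assume that the ground state $\psi$ is unique along the path. It is then continuous and can be taken non-negative. We measure energies from the classical energy of the all-up state, so $E_0\le0$. Name the qubits $q_0=(1,3)$, $q_1=(2,k)$, and $q_2=(2,k+1)$.

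\emph{Energy barrier.} Let $\Lambda=\lfloor n/2\rfloor-1$. We claim that, in $R$, every configuration with $w$ flipped qubits, $1\le w<\Lambda$, has classical energy at least $K$. It is not a codeword, so its energy is at least $2K$ if neither $q_1$ nor $q_2$ is flipped.

Suppose instead that $(2,k')$ is flipped, with $k'=k$ or $k+1$. Consider the triangles $\{2,j,k'\}$ with $3\le j<k'$, and those with $j>k'$. By eq.~(\ref{eq:triangle}), these two families involve disjoint sets of plaquettes. If only one plaquette were violated, each triangle of one family would contain a further flipped qubit, different for each $j$. This would give $w\ge\Lambda$. So at least two plaquettes are violated, and the energy is at least $4K-2s\ge K$.

Let $a_w$ be the norm of the part of $\psi$ with $w$ flips, and let $r=n^{-3}$. Since $\Gamma N\le rK/2$, the eigenvalue equation gives $a_w\le\frac r2(a_{w-1}+a_{w+1})$ for $1\le w<\Lambda$. The sequence $r^w+r^{\Lambda-w}$ obeys the opposite inequality and exceeds 1 at both ends. By the maximum principle,
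\begin{align}
a_w\le r^w+r^{\Lambda-w}\qquad(0\le w\le\Lambda).
\label{eq:decay}
\end{align}

Put $\ell=\lfloor(\Lambda-1)/2\rfloor$, let $\Pi$ project on $w>\ell$, and set $u=\braket{\psi|\Pi|\psi}$. The trial state $(\Pi-u)\psi$ is orthogonal to $\psi$ and gives
\begin{align}
\gap(\hat H)\le\frac{\Gamma Na_\ell a_{\ell+1}}{u(1-u)}\le\frac{4Nr^{2\ell}}{u(1-u)}.
\end{align}
At a point of $R$ with $u=\delta$, this is $n^{-3n/2+O(1)}\le n^{-n}$. At the end point the ground state is all-up, because $C\ge1$, and so $u=0$. It remains to show that $u\ge\delta$ where the last portion of the path begins.

Suppose that $u<\delta$ there. Equation~(\ref{eq:decay}) gives $a_0=1-o(1)$. The eigenvalue equation at the all-up state then gives $|E_0|\le\Gamma Na_1/a_0=o(K)$.

\emph{The boundary $s=5K/4$.} Flipping the qubits $(i,j)$ with $i\le2$ and $j\ge k$ violates only $W_{2,k-1}$. Hence $E_0\le2K-2(1-\delta)s=-(\frac12-o(1))K$, a contradiction.

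\emph{The boundary $\Gamma=\eta K$.} Conjugation by $L_1L_2$ changes $\hat H$ to $\hat H+2s\hat O$, where
\begin{align}
\hat O=Z_{q_0}-\tfrac12(1-\delta)(Z_{q_1}+Z_{q_2}).
\end{align}
The variational principle gives $\langle\hat O\rangle\ge0$ for $s>0$, and symmetry gives $\langle\hat O\rangle=0$ for $s=0$. If $\pi_i$ is the probability that $q_i$ is flipped, it follows that
\begin{align}
2\pi_0\le\delta+\pi_1+\pi_2.
\label{eq:pi}
\end{align}
The qubit $q_0$ lies in two plaquettes, whereas $q_1$ and $q_2$ lie in four. Let $\psi_i$ be the amplitude of the state with only $q_i$ flipped. The eigenvalue equation and $s\le5K/4$ give
\begin{align}
\psi_0&\ge\frac{\Gamma a_0}{4K+2s-E_0}\ge(1-o(1))\frac{\eta}{6.5},\\
\psi_{1,2}&\le\frac{\Gamma(a_0+Na_2)}{8K-s}\le(1+o(1))\frac{\eta}{6.75}.
\end{align}
States with two or more flips have total probability $O(r^4)+u=o(\eta^2)$, so $\pi_i=\psi_i^2+o(\eta^2)$. As $\delta=o(\eta^2)$, this contradicts eq.~(\ref{eq:pi}) and proves Result~\ref{res:separation}.

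\subsection{Arbitrary interactions}

Finally, consider any problem
\begin{align}
\hat H_P=-\sum_{1\le i<j\le n}J_{ij}Z_iZ_j-\sum_{i=1}^nh_iZ_i
\end{align}
with $|J_{ij}|,|h_i|\le1$. Let $0<\Delta\le1$ be a lower bound on the gap of direct annealing, $u\hat H_P-(1-u)\sum_iX_i$, for all $0\le u\le1$. We take $n=2m-1\ge3$, adding an uncoupled spin with $h=1$ if $n$ is even.

Introduce \emph{reference spins} $0,\bar0,\bar1,\dots,\bar n$, and order all $2n+2$ logical spins as
\begin{align}
0,\bar0,\bar1,1,\ 2,\bar2,\bar3,3,\ \dots,\ n-1,\overline{n-1},\bar n,n.
\label{eq:order}
\end{align}
Spin $j$ belongs to the group of four numbered $t(j)=\lfloor j/2\rfloor+1\in[m]$. Set $J_{0i}=h_i$, couple every two reference spins with strength $B>0$, and set all other new couplings to zero. In the ground state the reference spins are aligned, and the remaining spins, taken relative to them, solve $\hat H_P$.

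\begin{result}
\label{res:general}
There is an absolute constant $a$ with the following property. Put $A=(n/\Delta)^a$, $B=A^{10}$, and $C=A^6$. For the LHZ Hamiltonian~(\ref{eq:H}) of the enlarged problem there is a schedule $(s,\tau_l)$, depending only on $n$ and $\Delta$, that ends in the optimal codeword and has
\begin{align}
\gap(\hat H)\ge\frac{\Delta}{8mA^3}
\end{align}
throughout. The annealing time is polynomial in $n/\Delta$.
\end{result}

We write $\tO(z)$ for a quantity bounded by $z$ times a fixed power of $n/\Delta$, the power being independent of $a$. Factors $\tO(A^{-1})$ are thus negligible once $a$ is large. Except at the beginning and the end, we hold $\lambda=A^{-3}$ and specify the coefficients $K_l$ of eq.~(\ref{eq:G}). Put $\omega=\lambda/2m$. We aim at a gap $\omega\Delta$ and can therefore tolerate errors $\tO(A^{-4})$. We first reduce $\hat G$ by three applications of eq.~(\ref{eq:proj}) and then give the schedule.

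\emph{Pinned qubits.} Qubits with two reference labels feel a field $\lambda B=A^7$, and the rest of $\hat G$ has norm $\tO(A^6)$. Projecting them on $Z=+1$ has $b=\tO(1)$ and costs $\tO(A^{-7})$.

Each plaquette is specified by two distinct links, that is, pairs of neighbors in the list~(\ref{eq:order}). Until the last stage only three types are active. With the pinned qubits set to $+1$, they are as follows.
\begin{itemize}
\item \emph{Binding} plaquettes have links $\{i,\bar i\}$ and $\{\overline{2t-2},\overline{2t-1}\}$, for $i\in[n]$ and $t\in[m]$. They equal $Z_{i,\overline{2t-2}}Z_{i,\overline{2t-1}}$.
\item \emph{Crossing} plaquettes have links $\{i,\bar i\}$ and $\{j,\bar j\}$, for $0\le i<j\le n$. They equal $Z_{ij}Z_{i\bar j}Z_{j\bar i}$, with $Z_{0\bar j}=1$.
\item \emph{Bond} plaquettes have links $\{i,\bar i\}$ and $\{2t-1,2t\}$, for $i\in[n]$ and $1\le t<m$. They equal $\prod_{j=2t-1,2t}Z_{ij}Z_{j\bar i}$.
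\end{itemize}

\emph{Bound pairs.} The binding plaquettes divide the qubits $(i,\bar j)$, $i\ge1$, into disjoint pairs labeled $(i,t(j))$. A pair with binding coefficient $K_b$ has Hamiltonian $\hat h_2(K_b)$. We denote the Pauli operators of its low doublet by $\tilde X_{it},\tilde Z_{it}$, and put $\tilde Z_{0t}=1$. Diagonalization gives the doublet Hamiltonian $-e\tilde X_{it}$, where $K_b=1/e-e$. The other levels are at least $2K_b$ above the ground state. Either $Z$ of the pair projects to $\tilde Z_{it}\cos\varphi$, with $\tan2\varphi=2/K_b$, and leaves the doublet with amplitude $\sin\varphi\le1/K_b$.

We use this projection in two regimes. In the first, all $K_b\ge A^2/2$ and the other terms have norm $\tO(1)$, so that $b=\tO(A^{-2})$. In the second, all $K_b\ge A^5/2$ and the other terms have norm $\tO(A^4)$, so that $b=\tO(A^{-1})$. In both cases the cost is $\tO(A^{-6})$.

\emph{Mediating qubits.} Each qubit $(i,j)$ with $0\le i<j\le n$ now has the Hamiltonian
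\begin{align}
-X_{ij}-\tan\theta_{ij}\,Z_{ij}\tilde Z_{i,t(j)}\tilde Z_{j,t(i)},
\end{align}
where $\tan\theta_{ij}$ is the crossing coefficient times the relevant factors $\cos\varphi$. It serves as a mediator, as in perturbation gadgets~\cite{oliveira}. For each value of the $\tilde Z$'s it has the same ground energy and a gap of at least 2. In its ground state, $\langle Z_{ij}\rangle=\sin\theta_{ij}\tilde Z_{i,t(j)}\tilde Z_{j,t(i)}$. The two possible ground states have overlap $\cos\theta_{ij}$.

The remaining terms will have norm $\tO(A^{-2})$, so projecting on these ground states costs $\tO(A^{-4})$. Up to a constant, the outcome is
\begin{align}
\hat G_{\rm eff}={}&-\sum_{i=1}^n\Bigl(\sum_{t=1}^m\gamma_{it}\tilde X_{it}+\sum_{t=1}^{m-1}\kappa_{it}\tilde Z_{it}\tilde Z_{i,t+1}\Bigr)\notag\\
&-\lambda\sum_{0\le i<j\le n}J_{ij}\sin\theta_{ij}\,\tilde Z_{i,t(j)}\tilde Z_{j,t(i)}.
\label{eq:eff}
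\end{align}
Here $\gamma_{it}$ is the value of $e$ for the pair, multiplied by $\cos\theta_{ij}$ for each $j\ne i$ with $t(j)=t$. Likewise, $\kappa_{it}$ is the bond coefficient multiplied by two factors $\cos\varphi$ and by $\sin\theta_{ij}$ for each $j\in\{2t-1,2t\}\setminus\{i\}$. We can therefore prescribe $\theta_{ij}$, $\gamma_{it}=\gamma$, and $\kappa_{it}=\kappa$, and solve in turn for the binding, crossing, and bond coefficients.

Equation~(\ref{eq:eff}) describes $n$ weakly coupled chains $\gamma\hat h_m(K)$ with $K=\kappa/\gamma$. For $K\ge1$ we compensate the profile $\xi_t$ of these chains by choosing
\begin{align}
\sin\theta_{ij}=\frac{1}{2m\,\xi_{t(i)}\xi_{t(j)}}\ \ (i\ge1),\qquad
\sin\theta_{0j}=\frac1{2m\,\xi_1}.
\label{eq:theta}
\end{align}
By property (c), these numbers lie between $1/2m$ and $1/2$. For $A^{-5}\le\gamma\le A^{-2}$ and $\kappa\le A^{-2}$, we then have $1/(2\gamma)\le K_b\le1/\gamma$, crossing coefficients $O(1)$, and bond coefficients $\tO(A^{-2})$. The norm assumptions above hold, and all $\tau_l\le1$.

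The schedule consists of five stages.

(i) Raise $s$ until $\lambda=A^{-3}$; the qubits are independent. Then raise the binding coefficients until $e=A^{-2}$. After the pinned qubits are removed, the system consists of independent pairs and single qubits, with gap at least $2A^{-2}$.

(ii) Keeping $\gamma=A^{-2}$, raise the angles to the values~(\ref{eq:theta}) for $K=1$. Then raise $\kappa$ from 0 to $A^{-2}$. By property (a), $\gap(\hat G_{\rm eff})\ge2A^{-2}/m-\tO(A^{-3})$.

(iii) Keeping $\kappa=A^{-2}$, lower $\gamma$ to $A^{-5}$, with the angles following eq.~(\ref{eq:theta}). Project each chain on $\ket{\pm}$. Property (b) allows $\Omega=2A^{-2}/m$, and the coupling of the chains has norm $\tO(A^{-3})$, so the cost is $\tO(A^{-4})$. Since $\tilde Z_{it}$ projects to $\xi_tZ_i$, the projected Hamiltonian is
\begin{align}
\omega\hat H_P-\gamma e_1(K)\sum_{i=1}^nX_i+\text{const}.
\end{align}
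This is a Hamiltonian of the direct annealing path multiplied by $\omega+\gamma e_1$. Its gap is at least $\omega\Delta$.

(iv) Hold the binding and bond coefficients fixed. Move all $\sin\theta_{ij}$ linearly to the common value with $\tan\theta_{ij}=A^4$. This is the second regime of the pair projection. Stage (iii) ended at $K=A^3$, so property (c) gives $\sin\theta_{ij}=v+\tO(A^{-3})$ at all times, with a common $v\ge1/2m$. Also $\kappa_{it}\ge A^{-2}$ and $\gamma_{it}\le A^{-5}$. Thus $\hat G_{\rm eff}$ is within $\tO(A^{-5})$ of a classical Hamiltonian that equals $\lambda v\hat H_P$ on unbroken chains, up to a constant. Breaking a bond costs at least $2A^{-2}-\tO(A^{-3})$. The classical gap is therefore at least $\omega\Delta$.

(v) Raise all $\tau_l$ to 1, and then raise $s$ to 1. In this stage we work with $\hat H$. The pinned qubits are removed as before, since $sB\ge A^7/2$. Let $P$ project on the configurations satisfying all binding and crossing plaquettes. Their coefficients are at least $A^4/2$, and all constraint terms are non-negative. Hence eq.~(\ref{eq:proj}) applies with $g=A^4/4$ and $b=\tO(1)$.

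Every unpinned qubit lies in a binding or crossing plaquette, so $P\hat HP$ is classical. Its configurations that also satisfy the bond plaquettes are exactly the codewords, with energies $s\hat H_P$ up to a constant. The others pay at least $A^{-2}$ against a field energy $\tO(A^{-3})$ while the $\tau_l$ rise, and $2C$ against $\tO(1)$ while $s$ rises. The projected gap is thus at least $s\Delta\ge\omega\Delta$, and the final ground state is the optimal codeword.

In every stage the values of $g$ exceed $\omega\Delta$ and the accumulated error is $\tO(A^{-4})$. For large $a$ we conclude that $\gap(\hat H)\ge\omega\Delta/4$. By property (b), $\ket{\pm}$ are separated from the other levels of their parity sectors by at least $4/[m(m+1)]$. Hence $d\xi_t/dK$ is polynomially bounded, and so is the length of the path. This proves Result~\ref{res:general}.

\section{Conclusion}
\label{sec:conclusion}

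We have shown on the LHZ lattice itself that suitable driving of the constraints removes exponentially small gaps. A monotonic column-by-column schedule gives a polynomial gap for the $\pm J$ model at every $\epsilon>1/2$, with no additional qubits. On some instances it is exponentially better than all schedules of the two-parameter family of Ref.~\citen{susa}. With about four times as many qubits, every problem with a polynomial gap under direct all-to-all annealing also has one under LHZ annealing. This last result places no condition on the bias, but it does not make a hard spin glass easy: it shows only that the encoding need not add an exponential cost.

The price is individual control of the plaquettes and a polynomially large range of coefficients. Our exponents are far from practical values, and we have assumed a closed system. Some growth of $C$ is unavoidable for $1/2<\epsilon<1$. At fixed $C$, a large lattice contains, with high probability, a square of more than $4C$ negative couplings. Flipping it violates four plaquettes and lowers the energy below that of the best codeword. It remains open whether a slowly growing $C$ suffices for a polynomial gap, whether uniform driving suffices for typical biased instances, and whether the reference spins of Result~\ref{res:general} can be dispensed with.

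\end{document}
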